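\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\omv}{\textnormal{\textsf{OMv}}}
\newcommand{\tp}{t_{\mathrm{pre}}}
\newcommand{\tu}{t_{\mathrm{u}}}
\newcommand{\tq}{t_{\mathrm{q}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tO}{\tilde O}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\mathsf{T}}

\title{The Smoothed Complexity of Dynamic Subgraph Counting}
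\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the smoothed model of Meir and Paz, each change to a dynamic $n$-node graph is adversarial with probability $p$ and uniformly random otherwise. Their main theorem says that counting $s$-$t$ paths of length $3$, and three related patterns, takes $pn^{1-o(1)}$ time per update under the \omv{} conjecture. We strengthen it in three ways.

First, we show without any conjecture that for every pattern, smoothing saves at most a factor $\tO(1/p)$ over the worst-case update time. Second, we sort all patterns, rooted or not, into four explicit types. Under \omv{}, the update time is constant for the first type, is $1+pn$ up to a factor $n^{o(1)}$ for the second, and is at least $n^{1-o(1)}$ for the fourth, even when $p=0$. The third type is built on the triangle. We count triangles with update time $n^{(\omega-1)/2+o(1)}+O(pn)$, and prove a lower bound of $(\sqrt n+pn)^{1-o(1)}$, which matches if $\omega=2$. Third, for the patterns of Meir and Paz and many others, the lower bounds hold for the parity of the count and for every constant error below $1/2$, in place of $1/1600$. All our lower bounds allow arbitrary polynomial preprocessing.
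\end{abstract}

\section{Introduction}

We consider the task of maintaining the number of copies of a small pattern in an $n$-node graph whose edges change one at a time. An algorithm for it is judged by its preprocessing time $\tp$, update time $\tu$ and query time $\tq$. On worst-case inputs, the online matrix-vector (\omv) conjecture~\cite{HKNS15} forbids $\tu=O(n^{1-\eps})$ for many patterns, unless queries are very slow. Henzinger, Lincoln and Saha~\cite{HLS22} found that some of these bounds survive when all changes are uniformly random, while others drop to a constant.

Meir and Paz~\cite{MP25} connected the two settings by smoothed analysis, letting the adversary control a fraction $p$ of the changes. Their main theorem concerns $s$-$t$ paths of length $3$, and they extend it to $s$-$t$ paths of length $4$ and to cycles of length $3$ and $4$ through $s$. It says that under \omv{}, no algorithm with error at most $1/1600$ has
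\[
\tp=O(n^{3-\eps}),\qquad \tu=O(pn^{1-\eps}),\qquad \tq=O(n^{2-\eps}).
\]
They also give algorithms with $\tu=O(1+pn)$ for these four patterns. This leads to a more general question.

\begin{center}
\fbox{For which patterns does noise make counting easier, and by how much?}
\end{center}

\subsection{Smoothed dynamic graphs}\label{sec:model}

We use the model of~\cite{MP25}. An adversary proposes an initial graph and a sequence of node pairs. Each pair of the initial graph keeps its proposed status with probability $p$, and otherwise gets a fair random bit. In each step, independently, the proposed pair is flipped with probability $p$, and a uniformly random pair is flipped otherwise. So $p=0$ is the average case and $p=1$ is the worst case.

An \emph{oblivious flip} adversary fixes its proposals and the query times in advance. An \emph{oblivious add/remove} adversary does the same, but it proposes to add or to remove each pair. An \emph{adaptive} adversary sees all past steps. Up to a factor $2$ in $p$, the first is the weakest and the last is the strongest~\cite[Section~3]{MP25}. Our lower bounds are for the weakest adversary, and our algorithms are for the strongest.

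\paragraph{Patterns.}
A \emph{pattern} is a fixed simple graph $H$ with a possibly empty set $R$ of \emph{roots}, which are identified with fixed nodes of the input. The other vertices are \emph{free}, and no free vertex is isolated. A \emph{copy} of $H$ is the image of $E(H)$ under an injective map that fixes the roots. We write $\#H$ for the number of copies in the current graph. An edge of $H$ is \emph{inner} if both its ends are free.

\begin{definition}\label{def:chain}
A \emph{chain} in $H$ is a triple of edges $(ab',\,bc,\,c'a')$ such that $b,b',c,c'$ are free and the sets $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$ are pairwise disjoint. Its \emph{defect} is the number of the inequalities $b\ne b'$ and $c\ne c'$ that hold. It is \emph{open} if $a\ne a'$.
\end{definition}

Thus a chain is a path of length three or a triangle, possibly cut at its two middle vertices. Every pattern has exactly one of the following types.
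\begin{description}
\item[Type I:] $H$ has no chain.
\item[Type II:] $H$ has a chain, and its inner edges form a star or number at most two.
\item[Type III:] the inner edges form a triangle.
\item[Type IV:] there are at least three inner edges, and some two of them are disjoint.
\end{description}
Indeed, pairwise intersecting edges form a star or a triangle. A triangle of inner edges is a chain, and two disjoint inner edges together with any third inner edge form an open chain.

\subsection{Main results}

\paragraph{Smoothed versus worst-case inputs.}
Our first result needs no conjecture and applies to every pattern. The formal version, Theorem~\ref{thm:transfer}, covers every polynomial of constant degree in the edges, including induced subgraph counts.

\begin{theorem}[informal]\label{thm:A}
Let $H$ have $d$ edges. A $p$-smoothed algorithm for $\#H$ with error at most $2^{-d-4}$ yields a worst-case algorithm with preprocessing time $\tO(\tp+n^2)$, update time $\tO(\tu/p)$ and query time $\tO(\tq)$.
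\end{theorem}

Every worst-case lower bound therefore carries over to the smoothed model with a loss of $\tO(1/p)$, whatever hypothesis it rests on. The lower bounds of~\cite{MP25} quoted above follow from the known worst-case bounds in this way. For constant $p>0$, the smoothed and worst-case complexities of every pattern agree up to polylogarithmic factors.

\paragraph{All patterns.}
Our second result locates every pattern, for every $p$. Here $\omega$ is the matrix multiplication exponent.

\begin{theorem}[informal]\label{thm:B}
For every pattern and every $p\in[0,1]$, the bounds in Table~\ref{tab:results} hold. The lower bounds assume \omv{}. They hold for any polynomial $\tp$, for $\tq=O(n^{2-\eps})$, and for error $2^{-d-4}$, where $d=|E(H)|$.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Type & Examples & Impossible $\tu$ & Achievable $\tu$\\
\midrule
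I & stars, $s$-$t$ $2$-paths & & $O(1)$\\
II & the four patterns of~\cite{MP25} & $O(pn^{1-\eps})$ & $O(1+pn)$\\
III, no roots & triangles & $O(n^{1/2-\eps}+pn^{1-\eps})$ & $O(n^{(\omega-1)/2+\eps}+pn)$\\
III, with roots & a triangle joined to $s$ & $O(n^{1/2-\eps}+pn^{1-\eps})$ & $O((1+pn)n^{(\omega-1)/2+\eps})$\\
IV & $3$-matchings, $s$-$t$ $5$-paths & $O(n^{1-\eps})$ & depends on $H$\\
\bottomrule
\end{tabular}
\caption{Update times, for every constant $\eps>0$. The algorithms have $\tq=O(1)$.}
\label{tab:results}
\end{table}

So under \omv{}, type II is exactly the set of patterns that behave like those of~\cite{MP25}. The bound for type IV cannot be raised for the type as a whole, since unrooted $3$-edge paths can be counted with $\tu=O(n)$ in the worst case~\cite{HHH22}.

Triangles behave differently from both. By the recent bound $\omega\le 9/4$~\cite{OAI26,DLSW26}, their average-case update time lies between $n^{1/2-o(1)}$ and $n^{5/8+o(1)}$. Our bounds for triangles match, up to $n^{o(1)}$, for all $p\ge n^{-3/8}$, and for all $p$ if $\omega=2$.

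\paragraph{Optimal error.}
The third result allows as much error as possible, since a coin flip guesses a parity with error $1/2$.

\begin{theorem}[informal]\label{thm:C}
Suppose that the free vertices of $H$ induce a connected graph and that no two roots are adjacent. Then the lower bounds of Table~\ref{tab:results} hold even for the parity of $\#H$, and even if each query may err with probability $1/2-\gamma$, for any constant $\gamma>0$.
\end{theorem}

All four patterns of~\cite{MP25} satisfy this hypothesis.

\paragraph{What remains open.}
By Theorem~\ref{thm:A}, and since an adversary may propose random pairs, the smoothed update time is at least the average-case time plus $p$ times the worst-case time, up to polylogarithmic factors. Under \omv{} this is essentially an equality for types I and II, and for triangles if $\omega=2$. Proposition~\ref{prop:nonlinear} shows that equality fails for general polynomials. We do not know whether it holds for every pattern.

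In particular, we leave a gap for triangles when $\omega>2$, and for rooted patterns of type III when $p\gg1/n$. We do not find the exact exponents within type IV; for constant $p$, this is the same as finding their worst-case exponents. We also do not know the optimal error for patterns outside Theorem~\ref{thm:C}.

\subsection{A technical overview}

\paragraph{Step 1: only the positions need to be random.}
We split an input into a \emph{schedule}, which lists the pairs that are touched, and a \emph{valuation}, which lists the initial graph and the bits written to these pairs. For a fixed schedule, the count is a low-degree polynomial in the valuation. Such polynomials can be self-corrected one bit at a time, and hence online. So a smoothed algorithm can be made to work for \emph{arbitrary} valuations. A noise step then does no harm, since we can rewrite the bit that is already there.

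\paragraph{Step 2: using the noise.}
A noise step is also a free chance to write a bit at a random position. We store a matrix $M$ in the middle edge of a chain, and write vectors $u,v$ into its outer edges. This takes $\tO(n/p)$ steps using the adversary. Using only noise, it takes $\tO(n)$ steps if the two ends of the chain are distinct free vertices, and $\tO(n^{3/2})$ steps for a triangle. Under \omv{} these steps must cost $n^{2-o(1)}$ time in total, which gives the three lower bounds. For a general pattern we must show that the term $u^\tr Mv$ does not cancel in the count. Choosing a chain of minimum defect ensures this.

\paragraph{Step 3: large error.}
When the error is close to $1/2$, we cannot expect several calls to be correct together. We use the Cauchy--Schwarz inequality to keep a constant advantage instead. Polynomial preprocessing time then lets us test candidate data structures and amplify this advantage.

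\subsection{Related work}

\paragraph{Dynamic subgraph counting.}
The closest works are~\cite{HLS22,MP25}, which treat individual patterns. The type IV bound extends the average-case lower bounds of~\cite{HLS22} for patterns such as $s$-$t$ $5$-paths. Both papers cancel noise between correlated copies of the graph, and Step~1 generalizes that idea. Both also use inclusion--exclusion over edge classes, following~\cite{BBB19,DLW20}. In the worst case, triangle counting takes update time $n^{1-o(1)}$ under \omv{}~\cite{HKNS15}. We know of no earlier sublinear algorithm, or \omv{} lower bound, for the total number of triangles under random flips.

At $p=1$, the boundary of type I is the analogue for subgraphs of the dichotomy of Berkholz, Keppeler and Schweikardt for conjunctive queries~\cite{BKS17}. Our algorithms use the homomorphism expansion of subgraph counts~\cite{CDM17} and periodic recomputation by fast matrix multiplication, as in~\cite{San04}. Cutting a pattern at its vertices is the fracture operation of~\cite{RSW21}. Alman and Vassilevska Williams recently refuted some hinted variants of \omv{} in part of their range~\cite{AV26}. To our knowledge \omv{} itself remains open.

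\paragraph{Worst-case to average-case reductions.}
Static reductions for subgraph counts appear in~\cite{BBB19,DLW20,Gol20}. The algebra in Step~1 comes from local correction over the Boolean cube: summation over a subspace in small characteristic~\cite{BSS20}, and error reduction on random subcubes~\cite{ABPSS25}. Our addition is the observation that both can be run online along a smoothed schedule. Hardness amplification for \omv{} itself is known~\cite{AGGS22,HS23}. Step~3 borrows the planting idea of Hirahara and Shimizu~\cite{HS23} and the Cauchy--Schwarz argument of~\cite{BNS92}. We prove everything that we use from these works.

\section{Preliminaries}\label{sec:prelim}

We work in the word RAM with $O(\log n)$-bit words. The parameter $p=p(n)$ is known, and a coin of bias $p$ can be tossed in constant time. The notation $\tO$ hides polylogarithmic factors. All sequences of operations have polynomial length.

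A graph is a vector $x\in\{0,1\}^{\binom{[n]}2}$. A \emph{counting function of degree $d$} is a polynomial $f(x)$ with integer coefficients and degree at most $d$, whose values are at most $n^{O(1)}$ in absolute value. The degree is a constant. For example, $\#H$ has degree $|E(H)|$.

An algorithm has times $\tp,\tu,\tq\ge1$ and error $\delta$ if the following hold for every adversary. Its expected preprocessing time is at most $\tp$. After preprocessing, $T$ steps and $q$ queries take expected time at most $T\tu+q\tq$. Each single query is answered correctly with probability at least $1-\delta$. By averaging, the same then holds for randomized adversaries.

We use \omv{} only through the following consequence.

\begin{fact}[{\cite[Section~2]{HKNS15}}]\label{fact:oumv}
Assume the \omv{} conjecture and let $\eps>0$. No algorithm preprocesses a Boolean $m\times m$ matrix $M$ in polynomial time and then, given $m$ pairs $(u,v)$ of Boolean vectors online, outputs their Boolean products $u^\tr Mv$ in total time $O(m^{3-\eps})$ with error at most $1/3$.
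\end{fact}

By Markov's inequality, the fact also applies to expected running times if the error is at most $1/4$.

\begin{definition}
Fix query times and a possibly random sequence of proposed pairs $e_1,\dots,e_T$. A \emph{smoothed schedule} is a sequence $\ell=(\ell_1,\dots,\ell_T)$ in which, independently for each $t$, $\ell_t$ is $e_t$ with probability $p$ and a uniformly random pair otherwise. A \emph{valuation} $\xi=(\xi_0,\xi_1,\dots,\xi_T)$ consists of a graph $\xi_0$ and $T$ bits. Together they define graphs $x^0,\dots,x^T$, where $x^0=\xi_0$, and $x^t$ is $x^{t-1}$ with the pair $\ell_t$ set to $\xi_t$.
\end{definition}

For fixed $\ell$ and $t$, the graph $x^t$ is a projection of $\xi$ onto distinct bits. Given an algorithm $\A$, let $\A_0$ be the algorithm that reads $(\ell,\xi)$ online, stores $x^t$, and passes to $\A$ the steps that really flip a pair.

\begin{observation}\label{obs:lazy}
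If $\ell$ is a smoothed schedule and $\xi$ is uniform and independent of $\ell$, then $\A$ receives the input of a randomized oblivious flip adversary, with at most $T$ steps.
\end{observation}

\begin{proof}
Let $\beta_t=\xi_t\oplus x^{t-1}(\ell_t)$. For each $\ell$, the map $\xi\mapsto(\xi_0,\beta)$ is a bijection. So $\xi_0$, $\beta$ and $\ell$ are independent, and $\xi_0$ is uniform. Given $\beta$, the algorithm $\A$ sees a uniform initial graph and the flips $(\ell_t:\beta_t=1)$. This is the input produced by the adversary that proposes a uniform initial graph and the pairs $(e_t:\beta_t=1)$.
\end{proof}

\section{The relative power of the adversaries}\label{sec:power}

We first show that for counting functions, the randomness of the edge values is of no use to an algorithm.

\begin{lemma}[Arbitrary valuations]\label{lem:core}
Let $f$ be a counting function of degree $d$, let $\A$ maintain $f$ against the oblivious flip adversary with error $\delta$, and let $C$ be a constant. There is an online algorithm $\B$ with the following guarantees. Its input is a smoothed schedule $\ell$ and any valuation, which may depend on $\ell$ but not on the coins of $\B$.
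\begin{enumerate}
\item Preprocessing takes expected time $\tO(\tp+n^2)$, and the rest takes expected time $\tO(T\tu+q\tq)$.
\item For each query there is a set of \emph{bad} schedules, which has probability at most $2^{d+2}\delta$ and does not depend on the valuation. If $\ell$ is not bad, then $\B$ answers the query correctly with probability at least $1-n^{-C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a query and a schedule $\ell$. The correct answer $F(\xi)$ is a polynomial of degree at most $d$ in the bits of $\xi$. Call $\ell$ bad if $\A_0$ errs with probability more than $2^{-d-2}$ on a uniform valuation. By Observation~\ref{obs:lazy} and Markov's inequality, bad schedules have probability at most $2^{d+2}\delta$.

We build $\B$ in two steps. Both leave the schedule unchanged and transform each bit of the valuation with its own fresh coins, so both run online. Below, $i$ ranges over the bits of $\xi$.

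\paragraph{Reducing the error.}
Let $k=2^{4d+10}$. We define $\A_{j+1}$ from $\A_j$. Give each bit $i$ a uniform label $h(i)\in[k]$. For every $y\in\{0,1\}^k$, run an independent copy of $\A_j$ on the valuation $\xi^y$ with $\xi^y_i=\xi_i\oplus y_{h(i)}$. At a query, look for a polynomial in $y$ of degree at most $d$ that disagrees with less than a $2^{-d-1}$ fraction of the $2^k$ answers. Output its value at $y=0$, or output $0$ if there is none. This takes constant time: try every set of error positions and solve a linear system.

The function $y\mapsto F(\xi^y)$ has degree at most $d$. Two distinct functions of degree at most $d$ differ on at least a $2^{-d}$ fraction of the cube. So $\A_{j+1}$ is correct whenever the fraction $X$ of wrong answers is below $2^{-d-1}$.

Let $\phi(\xi)$ be the probability that $\A_j$ errs on $\xi$, and suppose that $\theta=\E\phi\le2^{-d-2}$ for uniform $\xi$. Each $\xi^y$ is then uniform, so $\E X=\theta$. For $y\ne y'$, the valuation $\xi^{y'}$ is obtained from $\xi^y$ by flipping each bit independently with probability $|y\oplus y'|/k$. Put $\rho=1-2|y\oplus y'|/k$. In terms of the Fourier coefficients of $\phi$, the covariance of the two error events is
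\[
\sum_{S\ne\emptyset}\rho^{|S|}\hat\phi(S)^2\le|\rho|\,\E\phi^2\le|\rho|\,\theta .
\]
The bound $|\rho|\theta$ also holds for $y=y'$. The average of $\rho^2$ over $y,y'$ is $1/k$, so $\operatorname{Var}X\le\theta/\sqrt k$. By Chebyshev's inequality, $\A_{j+1}$ errs on a uniform valuation with probability at most $2^{2d+4}\theta/\sqrt k=\theta/2$. Hence, if $\ell$ is not bad, $\A_j$ errs on a uniform valuation with probability at most $2^{-j}$. It uses $2^{kj}$ copies of $\A_0$.

\paragraph{Correcting an arbitrary valuation.}
Now fix any $\xi$, and let $P$ be a prime. For each bit $i$, draw a uniform $r_i\in\F_P^{d+1}$ and a bit $\lambda_i$ that equals $1$ with probability $P/(2P-2)$. For $z\in\F_P^{d+1}$, define $\xi^z$ by flipping bit $i$ of $\xi$ exactly when $\lambda_i=1$ and $\langle r_i,z\rangle\ne0$. For $z\ne0$ this has probability $1/2$, independently for each $i$, so $\xi^z$ is uniform. Moreover,
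\[
\xi^z_i\equiv\xi_i+(1-2\xi_i)\,\lambda_i\,\langle r_i,z\rangle^{P-1}\pmod P .
\]
So $F(\xi^z)\bmod P$ is a polynomial in $z$ of degree at most $d(P-1)$. Each of its monomials has a variable with exponent below $P-1$, and therefore sums to zero over $\F_P^{d+1}$. This gives
\[
F(\xi)\equiv-\sum_{z\ne0}F(\xi^z)\pmod P .
\]
Use all primes up to a bound $O(\log n)$ for which their product exceeds $2\max|f|$. By the Chinese remainder theorem, $F(\xi)$ is determined by the values of $F$ on $N=O(\log^{d+2}n)$ valuations, each of which is uniform. Run $\A_j$ on each of them, with $j=\lceil\log_2 4N\rceil$. If $\ell$ is not bad, all answers are correct with probability at least $3/4$. The algorithm $\B$ takes the majority of $O(\log n)$ independent repetitions.

In total, $\B$ runs polylogarithmically many copies of $\A_0$. Conditioned on $\ell$ and $\xi$, each copy receives a uniform valuation. The time bounds follow from Observation~\ref{obs:lazy} and linearity of expectation.
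\end{proof}

\begin{theorem}\label{thm:transfer}
Let $f$ be a counting function of degree $d$, and let $p\ge n^{-O(1)}$. Suppose that $f$ can be maintained against the oblivious flip adversary with times $\tp,\tu,\tq$ and error at most $2^{-d-4}$. Then $f$ can be maintained on every fixed initial graph and sequence of changes with expected times $\tO(\tp+n^2)$, $\tO(\tu/p)$ and $\tO(\tq)$. For any prescribed constant $C$, all answers are correct with probability at least $1-n^{-C}$.
\end{theorem}

\begin{proof}
Let $G_0,G_1,\dots$ be the given graphs, where $G_i$ differs from $G_{i-1}$ in the pair $g_i$. Start $\B$ on $G_0$. When the $i$th change arrives, generate a block of $\lceil\log^2n/p\rceil$ steps of a smoothed schedule in which $g_i$ is proposed. In each of these steps, set the scheduled pair to its value in $G_i$.

With probability $1-n^{-\Omega(\log n)}$, every block contains its proposed pair. In that case the graph held by $\B$ after block $i$ is exactly $G_i$. By Lemma~\ref{lem:core}, each query is answered correctly with probability at least $3/4-o(1)$. Take the majority of $O(\log n)$ independent runs.
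\end{proof}

Meir and Paz separate the two oblivious adversaries using perfect matching. No counting function separates them by more than polylogarithmic factors.

\begin{corollary}
An algorithm for a counting function of degree $d$ against the oblivious flip adversary, with error $\delta$, yields one against the oblivious add/remove adversary with the same $p$. It has times $\tO(\tp+n^2)$, $\tO(\tu)$, $\tO(\tq)$ and error $2^{d+2}\delta+1/n$.
\end{corollary}

\begin{proof}
The pairs named in the steps of an add/remove input form a smoothed schedule. The initial graph and the resulting values form a valuation. Apply Lemma~\ref{lem:core}.
\end{proof}

\section{Upper bounds}\label{sec:upper}

A \emph{quotient} of $H$ is obtained by identifying free vertices according to a partition, and merging parallel edges. For a quotient $Q$, let $\hom(Q)$ count the homomorphisms from $Q$ to the current graph that fix the roots and send free vertices to non-root nodes. By M\"obius inversion over partitions, $\#H$ is a fixed linear combination of the numbers $\hom(Q)$ over loopless quotients. Each $\hom(Q)$ is a product of indicators of edges between roots, and of one factor for each component of the graph induced on the free vertices. It suffices to maintain these factors.

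In this section, $A$ is the adjacency matrix of the non-root nodes. For $L\subseteq R$, let $\chi_L(v)\in\{0,1\}$ indicate that $v$ is adjacent to all of $L$, and let $\deg_L(v)=\sum_wA_{vw}\chi_L(w)$. Whatever the history, a step touches a root with probability at most $p+2|R|/n$.

\subsection{Patterns of types I and II}

\begin{lemma}\label{lem:stars}
Patterns of type I can be counted with $\tu=O(1)$ in the worst case. Patterns of type II can be counted with $\tu=O(1+pn)$ against the adaptive adversary. Both algorithms are deterministic and have $\tp=O(n^2)$ and $\tq=O(1)$.
\end{lemma}

\begin{proof}
In both types the inner edges form a star or number at most two, and every loopless quotient inherits this property. So each component is a star, possibly a single vertex. Let $L_0$ be the set of roots adjacent to its center, and $L_1,\dots,L_r$ the sets of roots adjacent to its leaves. Its factor is
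\[
\sum_v\chi_{L_0}(v)\prod_{i=1}^r\deg_{L_i}(v).
\]
We maintain all $\chi_L$, the needed $\deg_L$, and this sum. A flip between non-root nodes changes two summands and costs $O(1)$. A flip that touches a root costs $O(n)$. The expected cost is therefore $O(1+pn)$.

Now let $H$ have type I. Suppose that in a loopless quotient, both ends of some inner edge have another neighbor. Lifting these three edges to $H$ gives a chain, which is impossible. So every inner edge has an end of degree one, and we can choose the centers so that $L_1=\dots=L_r=\emptyset$. A flip that touches a root then changes at most one summand, and also costs $O(1)$.
\end{proof}

\subsection{Patterns of type III}

\begin{lemma}\label{lem:triangles}
Let $\eps>0$. Against the adaptive adversary, triangles can be counted with $\tu=O(n^{(\omega-1)/2+\eps}+pn)$, and every pattern of type III can be counted with $\tu=O((1+pn)n^{(\omega-1)/2+\eps})$. The algorithms are deterministic and have $\tp=O(n^{\omega+\eps})$ and $\tq=O(1)$.
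\end{lemma}

\begin{proof}
In a loopless quotient, one component is a triangle and the others are single vertices. The single vertices cost $O(1)$ per step. The factor of the triangle is
\[
\Theta=\sum_{i,j,k}\chi_1(i)\chi_2(j)\chi_3(k)A_{ij}A_{jk}A_{ki},
\]
where each weight $\chi_h$ is of the form $\chi_L$. Let $B^h=A\operatorname{diag}(\chi_h)A$. A flip of a non-root pair $ij$ changes $\Theta$ by six terms of the form $\pm\chi_1(i)\chi_2(j)B^3_{ij}$. A flip between a root and a node $v$ changes only the weights at $v$. It changes $\Theta$ by at most three terms of the form $\pm\sum_j\chi_2(j)A_{vj}B^3_{vj}$. So we need $O(1)$ entries of the matrices $B^h$ in the first case, and $O(n)$ entries in the second.

Work in phases of $W$ steps. At the start of a phase, store $A$ and the weights, and compute the matrices $B^h$ in time $O(n^{\omega'})$, where $\omega'=\omega+\eps$. We charge this to the previous phase, or to the preprocessing. During the phase, keep the set $\Delta(i)$ of nodes $k$ for which the non-root pair $ik$ has been flipped, and the set $S$ of nodes whose weights have changed. To find a current entry $B^h_{ij}$, correct the stored entry at the middle indices in $\Delta(i)\cup\Delta(j)\cup S$. This takes time $O(1+|\Delta(i)|+|\Delta(j)|+|S|)$, which is always $O(n)$.

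Suppose there are no roots, so that $S=\emptyset$. We have $\sum_i|\Delta(i)|\le2W$, and a noise step is independent of the past. So a noise step costs $O(1+W/n)$ in expectation, while an adversarial step costs $O(n)$. The update time is $O(n^{\omega'}/W+W/n+pn)$, and we take $W=\lceil n^{(\omega'+1)/2}\rceil$.

In general, put $\rho=1+pn$ and $\Lambda=1+|S|+\max_i|\Delta(i)|$. Given the past, a step costs $O(n\Lambda)$ with probability $O(\rho/n)$, and $O(\Lambda)$ otherwise. A phase has $pW$ adversarial steps in expectation. By Chernoff bounds, its noise steps contribute $O(W/n+\log n)$ to $\E\Lambda$. Hence $\E\Lambda=O(\rho W/n+\log n)$, and the update time is
\[
O\big(n^{\omega'}/W+\rho^2W/n+\rho\log n\big).
\]
Take $W=\lceil n^{(\omega'+1)/2}/\rho\rceil$.
\end{proof}

\section{Lower bounds for counting small subgraphs}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Assume the \omv{} conjecture. Let $H$ be a pattern with $d$ edges, let $p\in[0,1]$, and let $\eps>0$. No algorithm maintains $\#H$ against the oblivious flip adversary with error at most $2^{-d-4}$, polynomial $\tp$, $\tq=O(n^{2-\eps})$, and
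\begin{enumerate}
\item[(a)] $\tu=O(pn^{1-\eps})$, if $H$ has a chain;
\item[(b)] $\tu=O(n^{1/2-\eps})$, if $H$ has type III;
\item[(c)] $\tu=O(n^{1-\eps})$, if $H$ has type IV.
\end{enumerate}
\end{theorem}

We may assume $\eps<1/2$. We suppose that such an algorithm exists, and contradict Fact~\ref{fact:oumv}.

\subsection{The setting}

A \emph{frame} for a chain consists of node sets $V_a,V_b,V_c,V_{a'}$ with $|V_b|=|V_c|=m=\Theta(n)$. They are pairwise disjoint, except that $V_a=V_{a'}$ if $a=a'$. In case (a), $V_a$ and $V_{a'}$ are single nodes. In cases (b) and (c) they have size $m$, with $a=a'$ in (b) and $a\ne a'$ in (c).

A schedule \emph{covers} the frame if, for all $j\in V_b$ and $k\in V_c$, it contains pairs $\alpha j$ and $k\alpha'$ with $\alpha\in V_a$ and $\alpha'\in V_{a'}$. If $a=a'$, we also require $\alpha=\alpha'$.

\begin{lemma}\label{lem:cover}
For any constant number of frames, there is a smoothed schedule that covers all of them with probability $1-o(1)$. Its length $T$ is $\tO(n/p)$ in case (a), $\tO(n^{3/2})$ in case (b), and $\tO(n)$ in case (c).
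\end{lemma}

\begin{proof}
In case (a), propose each of the $O(n)$ required pairs for $\lceil\log^2n/p\rceil$ steps. In the other cases propose uniformly random pairs, so that the schedule is uniform for every $p$.

In case (c), a step hits $V_a\times\{j\}$ with probability $\Omega(1/n)$, and likewise $\{k\}\times V_{a'}$. So $\lceil n\log^2n\rceil$ steps suffice.

In case (b), take $T=2\lceil n^{3/2}\log n\rceil$ and fix $j,k$. While fewer than $m/2$ nodes $\alpha\in V_a$ have $\alpha j$ scheduled, each step adds such a node with probability $\Omega(1/n)$. So the first half of the schedule gives $\Omega(\sqrt n\log n)$ such nodes, except with probability $e^{-\Omega(\sqrt n)}$. Each step of the second half then joins one of them to $k$ with probability $\Omega(n^{-3/2}\log n)$. All these steps miss with probability $e^{-\Omega(\log^2n)}$. Take a union bound over $j,k$ and the frames.
\end{proof}

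In each of the three cases, the assumed running times give
\begin{equation}\label{eq:budget}
T\le T\tu+\tq=\tO(n^{2-\eps}).
\end{equation}

\subsection{The reduction}

\paragraph{Removing the roots.}
In cases (b) and (c), we keep every pair that touches a root present at all times. Let $H'$ be the unrooted pattern formed by the inner edges. Every injective map of $H'$ into the non-root nodes then extends to $H$ in the same positive number of ways. So $\#H$ is a known positive multiple of the number of copies of $H'$ among the non-root nodes. In these two cases we replace $H$ by $H'$ for the rest of this section.

\paragraph{Closing a chain.}
Choose a chain $(ab',bc,c'a')$ of minimum defect $\nu$. In case (c), take the minimum over open chains only. Let $Q$ be obtained by identifying $b'$ with $b$ and $c'$ with $c$.

\begin{claim}\label{clm:simple}
The identification creates no loops and no parallel edges.
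\end{claim}

\begin{proof}
Suppose $b\ne b'$. If $b'$ were adjacent to $b$, to $c$ or to $c'$, then the walk $(a,b',b,c)$, $(a,b',c,b)$ or $(a,b',c',a')$, respectively, would be a chain of defect $0$. In case (c) it would be open. This contradicts minimality.

Suppose also that $b$ and $b'$ have a common neighbor $w$. By the above, $w\notin\{b,b',c,c'\}$. If $w$ is free, then $(b',w,b,c)$ is an open chain of defect $0$. If $w$ is a root, then we are in case (a), and $(wb,bc,c'a')$ is a chain of defect $\nu-1$. Both are impossible.

The same arguments apply when $c\ne c'$. So $bc$ is the only edge inside $\{b,b',c,c'\}$, and no two identified vertices have a common neighbor.
\end{proof}

\paragraph{The graph.}
Let $n=5m$. Give each vertex $w$ of $Q$ a set $V_w$ of nodes, with all sets disjoint. The sets $V_a,V_b,V_c,V_{a'}$ form a frame, and all other sets are single nodes. A root is given its own node. The \emph{class} of an edge $ww'$ of $Q$ is $V_w\times V_{w'}$.

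Given $M$, $u$, $v$ and a schedule $\ell$, define a graph $y$ as follows, indexing the rows of $M$ by $V_b$ and its columns by $V_c$.
\begin{itemize}
\item On the class of $bc$, it equals $M$.
\item On the class of $ab$, it contains $\alpha j$ if this pair occurs in $\ell$ and $u_j=1$.
\item On the class of $ca'$, it contains $k\alpha'$ if this pair occurs in $\ell$ and $v_k=1$.
\item All other classes are complete.
\end{itemize}
A copy of $H$ is \emph{colorful} if it has exactly one edge in each class. Let $\Phi$ be the number of colorful copies in $y$. For $J\subseteq E(Q)$, let $y_J$ be the part of $y$ in the classes of $J$. By Claim~\ref{clm:simple} there are exactly $|E(H)|$ classes, so a copy is colorful if and only if it meets every class. Hence
\begin{equation}\label{eq:ie}
\Phi=\sum_{J\subseteq E(Q)}(-1)^{|E(Q)\setminus J|}\,\#H(y_J).
\end{equation}

\subsection{Analysis}

\begin{claim}\label{clm:decode}
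After polynomial-time preprocessing of $M$, the following holds. If $\ell$ covers the frame, then the Boolean product $u^\tr Mv$ can be computed from $\Phi$, $\ell$, $u$ and $v$ in time $\tO(T+n)$.
\end{claim}

\begin{proof}
In case (b), $\Phi=\sum_{\alpha,j,k}y_{\alpha j}M_{jk}y_{k\alpha}$. Since $\ell$ covers the frame, this is positive exactly when the Boolean product is $1$.

Consider cases (a) and (c). Let $U_j$ be the number of edges of $y$ at $j\in V_b$ in the class of $ab$. Let $U'_k$ be the number at $k\in V_c$ in the class of $ca'$. Since $\ell$ covers the frame, $U$ and $U'$ have the same supports as $u$ and $v$. It therefore suffices to compute the integer $U^\tr MU'$.

Take pairs $\alpha j'$, $jk$ and $k'\alpha'$ from the classes of $ab$, $bc$ and $ca'$. Let $\sigma,\tau\in\{0,1\}$ indicate $j=j'$ and $k=k'$. All other classes are complete. So by symmetry, the number of ways to extend the three pairs to a colorful copy is a number $N_{\sigma\tau}$ that depends only on $\sigma$ and $\tau$. Put $\kappa=N_{11}-N_{10}-N_{01}+N_{00}$. Then
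\[
N_{\sigma\tau}=\kappa\sigma\tau+(N_{10}-N_{00})\sigma+(N_{01}-N_{00})\tau+N_{00},
\]
and summing over all triples gives
\begin{align*}
\Phi={}&\kappa\,U^\tr MU'+(N_{10}-N_{00})(U^\tr M\one)(\one^\tr U')\\
&+(N_{01}-N_{00})(U^\tr\one)(\one^\tr MU')+N_{00}(U^\tr\one)(\one^\tr M\one)(\one^\tr U').
\end{align*}
We precompute the numbers $N_{\sigma\tau}$ and the row and column sums of $M$. The last three terms then take $O(n)$ time. It remains to show that $\kappa\ne0$.

Suppose that $N_{\sigma\tau}>0$, and take a colorful copy that it counts. In this copy the three pairs form a chain of defect $2-\sigma-\tau$, which is open in case (c). By minimality, $2-\sigma-\tau\ge\nu$. On the other hand, the copy meets $V_w$ for every free vertex $w$ of $Q$, since none is isolated. It has only $\nu$ more non-root nodes than $Q$ has free vertices. Each zero among $\sigma,\tau$ accounts for one of these extra nodes, so $2-\sigma-\tau\le\nu$.

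Thus all nonzero terms of $\kappa$ have $\sigma+\tau=2-\nu$, and they all have the same sign. At least one is nonzero: map each vertex of $H$ into the set of its image in $Q$, injectively. By Claim~\ref{clm:simple}, this gives a colorful copy.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\B$ from Lemma~\ref{lem:core}. Given $M$, preprocess one copy of $\B$ for each $J\subseteq E(Q)$. Its initial graph is $y_J$ with the classes of $ab$ and $ca'$ left empty. This graph depends only on $M$.

Given $(u,v)$, draw a fresh schedule from Lemma~\ref{lem:cover}, and feed it to all the copies. In copy $J$, a scheduled pair in the class of $ab$ or $ca'$ is set to its value in $y_J$. Any other scheduled pair keeps its value. The final graph is $y_J$. Query every copy, and apply~\eqref{eq:ie} and Claim~\ref{clm:decode}. Then undo all memory writes made since preprocessing, which at most multiplies the time by a constant.

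All copies share one schedule, which is bad with probability at most $2^{d+2}\cdot2^{-d-4}=1/4$. So the answer is correct with probability at least $3/4-o(1)$. Take the majority over $O(\log n)$ independent instances of the whole construction. Now all $m$ answers are correct with probability $1-o(1)$. By~\eqref{eq:budget}, their total expected time is $\tO(m^{3-\eps})$. This contradicts Fact~\ref{fact:oumv}.
\end{proof}

Theorem~\ref{thm:B} follows from Theorem~\ref{thm:lower} and Lemmas~\ref{lem:stars} and~\ref{lem:triangles}. For type III, the reduction uses case (a) or case (b), whichever gives the larger bound at the given $n$.

\subsection{The dependence on $p$ need not be linear}

The next function counts paths of length three in which one vertex is confined to a small set.

\begin{proposition}\label{prop:nonlinear}
There is a counting function of degree $3$ that can be maintained with $\tq=O(1)$, with $\tu=O(1)$ for $p=0$ and $\tu=O(\sqrt n)$ in the worst case. Yet for $p=n^{-1/2}$, under \omv{}, it has no algorithm against the oblivious flip adversary with polynomial $\tp$, $\tq=O(1)$, $\tu=O(n^{1/2-\eps})$ and error at most $2^{-7}$.
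\end{proposition}

\begin{proof}
Take disjoint node sets with $|V_a|=|V_b|=\lfloor n/3\rfloor$ and $|V_c|=\lfloor\sqrt n\rfloor$, and one further node $t$. Let
\[
f(x)=\sum_{\alpha\in V_a,\ j\in V_b,\ k\in V_c}x_{\alpha j}x_{jk}x_{kt},\qquad U_j=\sum_{\alpha\in V_a}x_{\alpha j}.
\]
In the worst case, maintain $f$, all $U_j$, and $\sum_jU_jx_{jk}$ for each $k$. A flip costs $O(|V_c|)$. For $p=0$, maintain $f$, all $U_j$, and $\sum_kx_{jk}x_{kt}$ for each $j$. A flip of a pair $kt$ costs $O(n)$ and has probability $O(n^{-3/2})$. Other flips cost $O(1)$.

For $p=n^{-1/2}$, propose each pair $kt$ for $\lceil\log^2n/p\rceil$ steps. This gives $\Theta(n\log^2n)$ steps. With probability $1-o(1)$, they include every pair $kt$, and their noise hits every set $V_a\times\{j\}$. As in the proof of Theorem~\ref{thm:lower}, we can then compute Boolean products for a preprocessed $|V_b|\times|V_c|$ matrix in time $\tO(n\tu)$, by testing whether $f>0$. Split a square matrix into $O(\sqrt n)$ blocks of columns. Each product then takes time $\tO(n^{3/2}\tu)=\tO(n^{2-\eps})$, contradicting Fact~\ref{fact:oumv}.
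\end{proof}

\section{Lower bounds with optimal error}\label{sec:error}

\begin{theorem}\label{thm:error}
Suppose that the free vertices of $H$ induce a connected graph and that no two roots are adjacent. Let $\gamma>0$ be a constant. Then Theorem~\ref{thm:lower} holds for algorithms that report only $\#H\bmod2$ and have error at most $1/2-\gamma$.
\end{theorem}

In this section $f=\#H\bmod 2$, and all values are in $\F_2$. We keep the roots in all three cases. The \emph{bias} of a guess is the probability that it is right minus the probability that it is wrong. Since $f$ is computable in polynomial time, the preprocessing can estimate biases to any constant accuracy by sampling. We ignore the $o(1)$ probability that some estimate or some repeated trial fails.

\subsection{The setting}

We first find a chain $(ab,bc,ca')$ of defect $0$. In case (b), take the triangle. In case (c), a connected graph with two disjoint edges contains a path with three edges, and we take such a path of free vertices. In case (a), suppose that there is no chain of defect $0$. Then every inner edge has an end of degree one, so by connectivity all edges of $H$ share a vertex. But no vertex lies on all three edges of a chain, a contradiction.

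Set $\beta=(\gamma/4)^{2^d}$, $K=\lceil2^{d+4}/\beta^2\rceil$ and $n=5Km$. For each \emph{group} $i\in[K]$ and each free vertex $w$, take a set $V^i_w$ of non-root nodes, with all sets disjoint. For a root $r$, put $V^i_r=\{r\}$. In each group, the sets of $a,b,c,a'$ form a frame, and the other sets are single nodes.

\subsection{The reduction}

\paragraph{Step 1: a two-stage guess for $f$.}
Draw a schedule $\ell$ from Lemma~\ref{lem:cover} for the $K$ frames, with one query at its end. The \emph{class} of an edge $ww'$ of $H$ is $\bigcup_iV^i_w\times V^i_{w'}$, except that the classes of $ab$ and $ca'$ retain only the pairs that occur in $\ell$. Let $Z$ be the union of these two classes, so that $|Z|\le T$.

Given a graph $x$, draw a uniform valuation conditioned on $x^T=x$, run $\A_0$, and let $g(x)$ be its answer. The conditioning fixes only the last bit that determines each pair. Every pair of $Z$ is scheduled, so the initial graph does not depend on $x|_Z$. Thus $g$ runs in two stages. The first reads $x$ outside $Z$ and performs the preprocessing. The second reads $x|_Z$ and performs the steps and the query. We draw all coins in the first stage, and undo the memory writes after each use of the second stage.

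Stop either stage, and answer $0$, once it exceeds $4/\gamma$ times the bound on its expected time for uniform $x$. The first stage now always takes polynomial time. By~\eqref{eq:budget}, the second always takes time $\tO(n^{2-\eps})$. By Observation~\ref{obs:lazy} and Markov's inequality, $g$ has bias at least $\gamma$ for random $\ell$ and uniform $x$.

So with probability at least $\gamma/2-o(1)$, the schedule covers all frames and gives bias at least $\gamma/2$. By repeated trials, the preprocessing finds a covering schedule with bias at least $\gamma/4$. We fix it. Writing $h(x)=\E(-1)^{g(x)+f(x)}$, where the expectation is over the coins, we have $\E_xh(x)\ge\gamma/4$.

\paragraph{Step 2: a guess for the colorful count.}
Let $y$ be a graph contained in the union of the classes, and let $\Phi(y)$ be the parity of its number of colorful copies of $H$. For $J\subseteq E(H)$, let $y_J$ be the part of $y$ in the classes of $J$. For every graph $x$,
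\[
\sum_{J\subseteq E(H)}f(x+y_J)=\Phi(y).
\]
Indeed, a monomial of $f$ that misses a class cancels in this sum. A monomial that meets all $d$ classes has one pair in each, and contributes its value at $y$.

We guess $\Phi(y)$ by $G=\sum_Jg(x+y_J)$, with a uniform $x$ and independent coins for the $2^d$ terms. For uniform $y$, the bias of $G$ is
\[
\E_{x,y}\prod_Jh(x+y_J)\ge(\E h)^{2^d}\ge\beta .
\]
To see the first inequality, note that adding a uniform $y_{\{e\}}$ resamples the class of $e$. So for any real function $h'$,
\[
\E\big[h'(x)\,h'(x+y_{\{e\}})\big]=\E\Big[\E[h'(x)\mid x\text{ outside the class of }e]^2\Big]\ge(\E h')^2 .
\]
Apply this to the $d$ classes in turn, with $h'$ the product formed so far. The earlier parts of $y$ are included in the conditioning.

Write $z=y|_Z$, and let $\eta_i$ be the part of $y$ in group $i$ outside $Z$. A colorful copy meets $\bigcup_iV^i_w$ for each free $w$, so it has exactly one node in each of these sets. By connectivity, all these nodes lie in one group. Hence
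\[
\Phi(y)=\sum_{i=1}^K\Phi_i(\eta_i,z),
\]
where $\Phi_i$ counts the colorful copies in group $i$. It is bilinear in the two classes of $z$, and depends only on the part of $z$ in group $i$. It is also linear in each of the $d-2$ classes of $\eta_i$.

\paragraph{Step 3: arbitrary $z$.}
A \emph{state} is a choice of $\eta_1,\dots,\eta_K$, of $x$, and of all coins. Given a state, we can run all the first stages, and then $G(z)$ can be computed in time $\tO(n^{2-\eps})$. The bias of a state is the bias of $G(z)$ as a guess for $\Phi(z)$, for uniform $z$. A random state has expected bias $\mu\ge\beta$.

Suppose that we hold a state of bias at least $\beta/8$. Since $\Phi$ is bilinear in $z$, for each fixed $r\in\F_2^Z$ the function $L_r(z)=\Phi(z)+\Phi(z+r)$ is affine in $z$. In preprocessing, draw $O(\beta^{-2}\log n)$ uniform vectors $r$, and store the coefficients of each $L_r$. For any $z$ chosen independently of them, the values $G(z+r)+L_r(z)$ are independent guesses for $\Phi(z)$, each with bias at least $\beta/8$. Their majority is correct with probability at least $1-n^{-3}$. Evaluating $L_r$ takes time $O(T)$, so the total time is $\tO(n^{2-\eps})$. Taking $z$ supported in group $i$ gives $\Phi_i(\eta_i,z)$.

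\paragraph{Step 4: most $\eta_i$.}
Identify the groups with one another, so that all $\eta_i$ range over the same space. Let $\psi_i(\eta)$ be the expected bias of a random state conditioned on $\eta_i=\eta$. The $\eta_i$ are independent. So the functions $\psi_i(\eta_i)-\mu$ are projections of the bias onto mutually orthogonal subspaces, and
\[
\sum_{i=1}^K\E_\eta(\psi_i(\eta)-\mu)^2\le1 .
\]
Call $(i,\eta)$ \emph{good} if $\psi_i(\eta)\ge\beta/2$. By Chebyshev's inequality, a uniform pair $(i,\eta)$ fails to be good with probability at most $4/(\beta^2K)\le2^{-d-2}$.

If $(i,\eta)$ is good, then a random state with $\eta_i=\eta$ has bias at least $\beta/4$ with probability at least $\beta/4$. By repeated trials, the preprocessing finds a state with $\eta_i=\eta$ and bias at least $\beta/8$. Step~3 then evaluates $\Phi_i(\eta,\cdot)$.

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
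Given $M$, let $\eta^*$ equal $M$ on the class of $bc$, and be complete on the other classes outside $Z$. Write each of the $d-2$ classes of $\eta^*$, independently, as a sum of two vectors that are each uniformly distributed. By multilinearity, $\Phi_i(\eta^*,\cdot)$ is a sum of $2^{d-2}$ forms $\Phi_i(\eta,\cdot)$, and each of these $\eta$ is uniform. Choose one uniform group $i$. With probability at least $15/16$, all $2^{d-2}$ pairs $(i,\eta)$ are good. We can then evaluate
\[
\Phi_i(\eta^*,z)=\sum_{\alpha,j,k,\alpha'}z_{\alpha j}M_{jk}z_{k\alpha'}
\]
in time $\tO(n^{2-\eps})$. Here the indices range over the frame of group $i$, with $\alpha=\alpha'$ if $a=a'$, and $z$ is zero on pairs that are not scheduled.

Given $(u,v)$, choose $z$ uniformly on the scheduled pairs $\alpha j$ with $u_j=1$ and $k\alpha'$ with $v_k=1$, and zero elsewhere. If the Boolean product $u^\tr Mv$ is $0$, the form vanishes. Otherwise, since $\ell$ covers the frame, it is a nonzero bilinear form in the random bits. It then equals $1$ with probability at least $1/4$. Repeating $O(\log n)$ times decides the product with error $O(n^{-2})$.

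So all $m$ products are correct with probability at least $15/16-o(1)$. The preprocessing is polynomial, and the total online time is $\tO(m^{3-\eps})$. This contradicts Fact~\ref{fact:oumv}.
\end{proof}

\end{document}
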